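\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Necessary and sufficient conditions for the change of variable formula\\
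for the fractional Brownian motion in any dimension}\\~\\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent
{\bf Abstract:} For every dimension $d\geq2$ and every Hurst index $H\in(0,1)$, we determine the $\mathscr C^1$ functions $f$ for which Nourdin's Riemann sums for $\int\nabla f(B)\cdot dB$ converge in probability, converge stably, or are tight. The criteria are additive functionals of the path. They apply whether or not $B$ has a local time. For $H=1/4$, tightness forces the mixed derivatives of $f$ to exist along the path, and we characterize the validity of the change of variable formula in law. For $H<1/4$, tightness forces $f$ to be a sum of functions of one variable.}

\section{Introduction and main result}

Let $B=(B^{(1)},\ldots,B^{(d)})$ be a fractional Brownian motion of Hurst index $H$, with $d\geq 2$. The rough path built above $B$ by Coutin and Qian \cite{CQ} requires $H>1/4$; see \cite{CF,hairer} for recent work on this obstruction. Nourdin \cite{nourdin} reached the critical index by means of Riemann sums. For $d=2$ and $f\in\mathscr C^8$ satisfying moment bounds, he obtained the usual change of variable formula when $H>1/4$, and a formula in law with a Brownian correction when $H=1/4$. When $H<1/4$, he showed that the sums diverge for $f(x,y)=xy$.

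Related formulas for smooth functions are known in dimension one \cite{GNRV,NRS,BNN,LT} and in Brownian time \cite{zeineddine}. For functions of low regularity, the closest work is that of Matsuda and Perkowski \cite{MP}. It treats the usual trapezoidal sums, in any dimension, for $H>1/6$ and integrands of H\"older exponent bigger than $\frac1{2H}-1$ (closed ones if $H\leq1/4$). For $H=1/2$, see also \cite{FP,AC}. These results give sufficient conditions. Our aim is to find the exact domain of the integrals of \cite{nourdin}.

As in \cite{nourdin}, we say that $X_n$ converges {\sl stably} to $X$, defined on an extension of the probability space, if $(Z,X_n)\to(Z,X)$ in law for every bounded $\sigma\{B\}$-measurable $Z$. We write $(\mathbf e_a)$ for the canonical basis of $\R^d$, $t_k=k/n$ and $\Delta B_k=B_{t_{k+1}}-B_{t_k}$. For $d=2$, the following is \cite[Definition 1.1]{nourdin}.

\begin{defi}
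For $f\in\mathscr C^1(\R^d)$ and $t>0$, set
$$
I_n(t)=\sum_{k=0}^{\lfloor nt\rfloor-1}\sum_{a=1}^d
\frac{\partial_af(B_{t_k})+\partial_af(B_{t_k}+\Delta B_k^{(a)}\mathbf e_a)}2\,\Delta B^{(a)}_k .
$$
Its limit in probability, if any, is denoted by $\int_0^t\nabla f(B_s)\cdot dB_s$. Its stable limit, if any, is denoted by $\int_0^t\nabla f(B_s)\cdot d^\star B_s$.
\end{defi}

The error $S_n(t)=f(B_{\lfloor nt\rfloor/n})-f(0)-I_n(t)$ equals $\sum_{k<\lfloor nt\rfloor}D(B_{t_k},B_{t_{k+1}})$, where
$$
D(x,y)=D_f(x,y)=f(y)-f(x)-\sum_{a=1}^d\frac{\partial_af(x)+\partial_af(x+(y_a-x_a)\mathbf e_a)}2\,(y_a-x_a).
$$
We have $D_f=0$ for $f$ in the space $\mathcal P$ spanned by $1$ and the monomials $x_a$, $x_a^2$. We measure how far $f$ is from $\mathcal P$ on the cube $Q(x,r)=x+[-r,r]^d$ by
$$
\omega(x,r)^2=\min_{P\in\mathcal P}\frac1{(2r)^d}\int_{Q(x,r)}|\nabla f-\nabla P|^2 .
$$
We define $\tom(x,r)\leq\omega(x,r)$ in the same way, with an arbitrary affine vector field in place of $\nabla P$. Then we set
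$$
A_n(t)=n^{1-2H}\int_0^t\omega(B_s,n^{-H})^2ds,\qquad
\tA_n(t)=n^{1-2H}\int_0^t\tom(B_s,n^{-H})^2ds .
$$
The variance of the error will be described by $V_n(t)=\int_0^tv_n(B_s)ds$, where $q=2\lceil\log n\rceil$ and
$$
v_n(x)=\frac nq\,\E\Big[\Big(\sum_{k<q}D(x+B_{t_k},x+B_{t_{k+1}})\Big)^2\mathbf 1_{\{\max_{k\leq q}|B_{t_k}|\leq1\}}\Big].
$$
Finally, $\gamma_\e$ is the density of $N(0,\e^2\mathrm{Id})$. We put $f_n=f*(\chi\gamma_{n^{-1/4}})$, where $\chi$ is smooth, supported in $Q(0,1)$ and equal to $1$ near $0$.

\begin{thm}\label{main}
Let $d\geq2$, $H\in(0,1)$, $t>0$ and $f\in\mathscr C^1(\R^d)$.
\begin{enumerate}
\item The integral $\int_0^t\nabla f(B_s)\cdot dB_s$ exists if and only if $A_n(t)\to0$ in probability. This is always the case if $H\geq1/2$. When it holds, $\sup_{s\leq t}|S_n(s)|\to0$ in probability, so that
\begin{equation}\label{usual}
f(B_t)=f(0)+\int_0^t\nabla f(B_s)\cdot dB_s .
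\end{equation}
\item Let $H<1/2$. If one of the sequences $I_n(t)$, $A_n(t)$, $V_n(t)$ is tight, so are the other two. The integral $\int_0^t\nabla f(B_s)\cdot d^\star B_s$ exists if and only if $V_n(t)$ has a stable limit $V$. In that case $S_n(t)\to\sqrt V\,\mathcal N$ stably, with $\mathcal N\sim N(0,1)$ independent of $(B,V)$.
\item Let $H=1/4$ and let $I_n(t)$ be tight. For $a\neq b$, the process $\partial_{ab}f_n(B_\cdot)$ converges in $L^2(0,t)$, in probability, to a process $\Theta^{ab}$. It equals $\partial_{ab}f(B_\cdot)$ if the distribution $\partial_{ab}f$ is a locally integrable function. The formula
\begin{equation}\label{inlaw}
f(B_t)\overset{\rm Law}{=}f(0)+\int_0^t\nabla f(B_s)\cdot d^\star B_s+\sigma\sum_{a<b}\int_0^t\Theta^{ab}_s\,dW^{ab}_s
\end{equation}
holds, in the sense that $S_n(t)$ converges stably to its last term, if and only if $\tA_n(t)\to0$ in probability. The convergence then holds in the Skorohod space $\mathscr D[0,t]$. Here the $W^{ab}$ are independent Brownian motions, independent of $B$, and
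$$\sigma^2=\frac14\sum_{k\in\Z}\big(\sqrt{|k+1|}+\sqrt{|k-1|}-2\sqrt{|k|}\big)^2.$$
\item If $H<1/4$ and $I_n(t)$ is tight, then $f(x)=u_1(x_1)+\cdots+u_d(x_d)$ for some functions $u_a$ of one variable.
\end{enumerate}
\end{thm}

In the plane, these criteria are equivalent to deterministic ones for every $H$. Let $\alpha=\frac1{2H}-1$. For $l=1,2$ and $K$ compact, set $\Gamma_l(r)=\sup_{|y|\leq r}\|\Delta_y^l\nabla f\|_{L^2(K)}$, where $\Delta_y\varphi=\varphi(\cdot+y)-\varphi$. Conditions on $\Gamma_l$ are understood as $r\to0$ and for every $K$.

\begin{cor}\label{coro}
Let $f\in\mathscr C^1(\R^d)$ and $t>0$.
\begin{enumerate}
\item If $1/4<H<1/d$, then (\ref{usual}) holds if and only if $\Gamma_1(r)=o(r^\alpha)$.
\item If $H=1/4$ and $d\leq3$, then (\ref{inlaw}) holds if and only if $\partial_{ab}f\in L^2_{\rm loc}$ for all $a\neq b$ and $\Gamma_2(r)=o(r)$.
\item If $H<1/4$ and $d$ is arbitrary, then (\ref{usual}) holds if and only if $f(x)=\sum_au_a(x_a)$ and $\Gamma_2(r)=o(r^\alpha)$.
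\end{enumerate}
In each case, $I_n(t)$ is tight if and only if the same condition holds with $O$ in place of $o$.
\end{cor}

\begin{rem}{\rm
\begin{enumerate}
\item If $f\in\mathscr C^2$, then $\omega=O(r)$ and $\tom=o(r)$ locally uniformly. Hence (\ref{usual}) for $H>1/4$ and (\ref{inlaw}) for $H=1/4$ hold in every dimension, with no growth condition. For $d=2$ this contains the first two points of \cite[Theorem 1.2]{nourdin}, where $\sigma$ is written $\sigma_{1/4}/\sqrt2$.
\item The domain of (\ref{inlaw}) is not a Sobolev space. Take $d=2$ and $f(x)=u(x_1)$. If $u'(x)=\sum_{m\geq1}2^{-m}m^{-1/2}\cos(2^mx)$, then (\ref{inlaw}) holds although $f\notin W^{2,2}_{\rm loc}$. If $u(x)=|x|^{3/2}$, then the sums are tight but (\ref{inlaw}) fails.
\item When $dH>1$ and $1/4\leq H<1/2$, the conditions in the first two points of Corollary \ref{coro} are no longer necessary. Indeed, $B$ almost surely avoids a given point $x_0\neq0$, so the formulas hold for any $\mathscr C^1$ function that is smooth away from $x_0$. This is why Theorem \ref{main} is stated along the path.
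\item Our results concern the full integral. We do not study its $d$ components separately, a question raised in \cite[Remark 1.3]{nourdin}.
\item We do not use Malliavin calculus. We split $B$ into independent scales with finite range of dependence, in the spirit of \cite{CM}. The summation over scales is akin to the mixingale inequality of McLeish \cite{mcleish} and to the sewing argument of \cite{MP}. The limit theorem uses Bernstein's blocks, and the necessity uses an anticoncentration bound of Kolmogorov--Rogozin type. Quantities like $\omega$ are classical in the theory of function spaces, see \cite{dorronsoro}.
\end{enumerate}}
\end{rem}

Section 2 introduces the decomposition of $B$ and the notation. Section 3 contains the estimates, and Section 4 deduces Theorem \ref{main} and Corollary \ref{coro} from them.

\section{Preliminaries and notation}

Our statements depend only on the law of $B$, so we may choose its construction. Let $\mathcal W$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$, let $\psi\neq0$ be smooth and supported in $[0,1]$, and set
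$$
B_s=\iint v^{H-1}\Big[\psi\Big(\frac{s-u}v\Big)-\psi\Big(\frac{-u}v\Big)\Big]\mathcal W(du,dv).
$$
This Gaussian process is $H$-self-similar with stationary increments. It is thus a standard fractional Brownian motion once $\psi$ is normalized. For $R>0$, let $\G_R$ be generated by the restriction of $\mathcal W$ to $\{v>R\}\cup\{u\leq0\}$. Set $M^R_s=\E[B_s|\G_R]$, $Y^R=B-M^R$ and $\kappa=\|\psi\|_2^2/(2H)$. The following properties are read off the formula.
\begin{itemize}
\item[(P1)] $Y^R_s$ is independent of $\G_R$ and depends only on the noise in $(s-R,s)\times(0,R]$. Its coordinates have variance $\tau(s,R)^2\geq\kappa(s\wedge R)^{2H}$, with equality if $s\geq R$. For $R'<R$, the processes $Y^{R'}$ and $Y^R-Y^{R'}$ are independent, and they are stationary on $[R,\infty)$.
\item[(P2)] $M^R$ is smooth on $[R,\infty)$. The process $(R^{1-H}\dot M^R_{Rs})_{s\geq1}$ is smooth, centered, stationary and Gaussian, and its law does not depend on $R$.
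\item[(P3)] $\G_R$ increases to $\sigma\{\mathcal W\}$ as $R\downarrow0$.
\end{itemize}

{\sl Until the end of Section 3, $\nabla f$ is assumed to be bounded.} The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $f$ or $n$. The symbols $O$ and $o$ denote deterministic bounds, uniform in the indices and space variables, which may depend on $f$ and $t$. We write $\negl$ for a bound that is $O(n^{-p})$ for every $p$, and $o_P(1)$ for a term tending to $0$ in probability. The integer $n$ is always large, and
$$h=n^{-H},\qquad \ell=\log n,\qquad N=\lfloor nt\rfloor,\qquad g=h^2\omega(\cdot,h)^2=O(h^2).$$
Thus $A_n(t)=n\int_0^tg(B_s)ds$. We often omit the argument $t$. The indicator in $v_n$ changes $v_n$ by $\negl$ only, and we drop it.

Put $D[m,z]=D(m-z/2,m+z/2)$. For $\eta\in\{\pm1\}^d$, let $\eta z=(\eta_az_a)_a$. The difference $f(m+z/2)-f(m-z/2)$ is odd in $z$, and the $a$th term of the sum defining $D$ is odd in $z_a$. Therefore
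\begin{equation}\label{sym}
\sum_{\eta}D[m,\eta z]=0 .
\end{equation}
For smooth $\varphi$, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|D_\varphi[m,z]-\sum_{a<b}\partial_{ab}\varphi(m)z_az_b\Big|\lesssim|z|^3\|\nabla^3\varphi\|_\infty .
\end{equation}

For $j\geq0$, set $\F_j=\G_{2^j/n}$ and
$$m_k=\tfrac12(B_{t_k}+B_{t_{k+1}}),\quad z_k=\Delta B_k,\quad X_k=D[m_k,z_k],\quad X_k^j=\E[X_k|\F_j],\quad \mu_k^j=\E[z_k|\F_j].$$
We also put $X^{-1}_k=X_k$ and $X_k^*=\sum_\eta D[m_k,\eta z_k]^2$. The sum and the difference of two values of a stationary real process are uncorrelated. Hence (P1) and (P2) give:
\begin{itemize}
\item[(P4)] Let $k\geq2^j$. Given $\F_j$, the vectors $m_k$ and $z_k$ are independent and Gaussian, with covariances $\tau_j^2\mathrm{Id}$ and $s_j^2\mathrm{Id}$, where $\tau_j\asymp2^{jH}h$ and $ch\leq s_j\leq h$. More generally, given $\F_j$, $m_k$ is independent of $(z_k,\mu_k^i)$ for $0\leq i\leq j$. Moreover $\|\mu_k^j\|_2\lesssim2^{j(H-1)}h$.
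\end{itemize}

When $H<1/2$, we also need an intermediate scale. Let $\theta=2/5$ if $H\geq1/4$, and $\theta=H$ otherwise. Define $J$ by $n^\theta\leq L:=2^J<2n^\theta$, and set
$$\G=\F_J,\qquad M=M^{L/n},\qquad r^2=\kappa(L/n)^{2H}.$$
Both $Lh^2$ and $h/r$ are $O(n^{-c})$. By (P2), the event
$$\Omega_n=\{|\dot M_s|\leq nhL^{H-1}\ell\ \mbox{ for all }s\in[L/n,t+1]\}\in\G$$
has probability $1-\negl$. For $k\geq L$, we put
$$e_k=\E[g(B_{t_k})|\G]=(g*\gamma_r)(M_{t_k}),\qquad G_n=\sum_{L\leq k<N}e_k .$$
Fix $C_0$, and suppose that $|y|\leq h\ell^{C_0}$ and $|r'^2-r^2|\leq h^2\ell^{C_0}$. Then $\gamma_{r'}(x+y)/\gamma_r(x)=1+O(n^{-c})$ for $|x|\leq r\ell$, and $\sup_y\gamma_{r'}(x+y)$ has integral $\negl$ over $\{|x|>r\ell\}$. In particular, for bounded $\varphi\geq0$,
\begin{equation}\label{harnack}
(\varphi*\gamma_{r'})(x+y)=(1+O(n^{-c}))\,(\varphi*\gamma_r)(x)+\|\varphi\|_\infty\negl .
\end{equation}

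We write $U_n\simeq U_n'$ if $|U_n-U_n'|\leq o_P(1)(1+U_n')$, and $U_n\preceq U'_n$ if $U_n\leq CU_n'+o_P(1)$. A statement holds {\sl on an event $E$} if it holds under $\PP(\cdot|E)$. The norm of $L^2(0,t)$ is denoted by $\|\cdot\|$.

Finally, we recall two classical facts.
\begin{itemize}
\item[(F1)] (Pitt \cite{pitt}) If $d\geq1$ and $dH<1$, the occupation measure of $B$ on $[0,t]$ has a continuous compactly supported density, whose expectation is positive at each point. Each point thus has a neighborhood on which this density is bounded below with positive probability. Consequently, for Borel $\varphi_n\geq0$, the sequence $\int_0^t\varphi_n(B_s)ds$ is tight (resp.\ tends to $0$ in probability) if and only if $\int_K\varphi_n$ is bounded (resp.\ tends to $0$) for every compact $K$.
\item[(F2)] (Whitney and Marchaud inequalities, see \cite{brudnyi} and \cite[Chapter 2]{DL}) For $\alpha>0$, we have $\|\tom(\cdot,r)\|_{L^2(K)}=O(r^\alpha)$ for all compact $K$ if and only if $\Gamma_2(r)=O(r^\alpha)$. If $\alpha<1$, this is equivalent to $\Gamma_1(r)=O(r^\alpha)$, and to the same bound for the local $L^2$ distance from $\nabla f$ to constants. These equivalences also hold with $o$. If $\Gamma_2(r)=O(r^\alpha)$ with $\alpha>1$, then $\Gamma_1(r)=O(r)$; if moreover $\alpha>2$, then $\nabla f$ is affine.
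\end{itemize}

\section{Some technical results}

Our first lemma is deterministic. We set $\varphi^\sharp(x)=\int\varphi(x+hy)e^{-|y|}dy$ and $\Phi(x,y,x')=D(x,y)+D(y,x')$. We denote by $\beta_{ab}(x)$ the coefficient of $y_b$ in the $a$th component of the affine field that achieves $\tom(x,h)$.

\begin{lemme}\label{det}
\begin{itemize}
\item[(i)] $\omega(x,h)^2=\tom(x,h)^2+\frac{h^2}3\sum_{a\neq b}\beta_{ab}(x)^2$. Moreover, $\beta_{ab}$ is the convolution of $\partial_{ab}f$ with a probability density supported in $Q(0,h)$.
\item[(ii)] $h^2|\beta_{ab}-\partial_{ab}(f*\gamma_h)|^2\lesssim(\tom(\cdot,h)^2)^\sharp$.
\item[(iii)] $h^{-d}\int_{Q(x,h)}D[m,z]^2dm\lesssim(1+|z|/h)^C\int_{|y|\leq C(1+|z|/h)}g(x+hy)dy$.
\item[(iv)] $g(x)\lesssim h^{-4d}\int_{Q(x,h)^4}|\Phi(x_1,y,x_2)-\Phi(x_1,y',x_2)|^2\,dx_1dx_2\,dy\,dy'$.
\end{itemize}
\end{lemme}
{\bf Proof of Lemma \ref{det}}. By scaling and translation, we take $h=1$ and $x=0$, and we write $Q=Q(0,1)$.

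{\sl (i)} The functions $1,y_1,\ldots,y_d$ are orthogonal on $Q$, which gives the identity. We have $\beta_{ab}(0)=3\cdot2^{-d}\int_Qy_b\,\partial_af$, and it remains to integrate by parts in $y_b$.

{\sl (ii) and (iii)} Let $p_y$ be the field that achieves $\omega(y,1)$. We claim that, for $R\geq1$,
\begin{equation}\label{chain}
\int_{Q(0,R)}|\nabla f-p_0|^2\lesssim R^C\int_{Q(0,R+1)}\omega(y,1)^2dy,
\end{equation}
and that the same holds for $\tom$. Indeed, cover $Q(0,R)$ by the cubes $Q(y,1)$ with $y\in(y_0+\Z^d)\cap Q(0,R+1)$. Two neighboring cubes overlap on half of their volume, so $p_y-p_{y'}$ has norm $\lesssim\omega(y,1)+\omega(y',1)$ on them. Following chains of $O(R)$ cubes, we find one field $p$ such that $\int_{Q(0,R)}|\nabla f-p|^2\lesssim R^C\sum_y\omega(y,1)^2$. Since $\|p-p_0\|_{L^2(Q)}\leq2\|\nabla f-p\|_{L^2(Q)}$, we may replace $p$ by $p_0$ at the cost of a power of $R$. Averaging over $y_0\in[0,1)^d$ gives (\ref{chain}).

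For (ii), take the field $p_0$ associated with $\tom$ and write
$$\partial_{ab}(f*\gamma_1)(0)-\beta_{ab}(0)=\int\partial_b\gamma_1(-y)\,(\nabla f-p_0)_a(y)\,dy.$$
Then apply (\ref{chain}) on each shell $Q(0,R+1)\setminus Q(0,R)$. For (iii), write $p_0=\nabla P$ with $P\in\mathcal P$. Since $D_f=D_{f-P}$, we have $\int_QD[m,z]^2dm\lesssim|z|^2\int_{Q(0,1+|z|)}|\nabla f-p_0|^2$, and (\ref{chain}) applies.

{\sl (iv)} Call $\Psi(f)$ the integral on the right. It is a continuous quadratic form on $W^{1,2}(Q)$. Fix $a$, and take $\vartheta\in\mathscr C_c^\infty((-1,1)^d)$ with $\int\vartheta=0$ and $\int y_b\vartheta(y)dy=\mathbf 1_{\{a=b\}}$. Up to a term that does not depend on $y$, the integral $-2\int\Phi(x_1,y,w)\vartheta(w)dw$ equals $\partial_af(y)+Tf(y)$, where
$$Tf(y)=\sum_b\int\vartheta(w)(w_b-y_b)\,\partial_bf(y+(w_b-y_b)\mathbf e_b)\,dw .$$
An integration by parts in $w_b$ gives $\|Tf\|_{L^2(Q)}\lesssim\|f\|_{L^2(Q)}$. So $\partial_af$ is at distance $\lesssim\Psi(f)^{1/2}+\|f\|_{L^2(Q)}$ from a constant. Testing against a bump function, we see that the constant obeys the same bound. Hence
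$$\|f\|_{W^{1,2}(Q)}\lesssim\Psi(f)^{1/2}+\|f\|_{L^2(Q)}.$$
By Rellich's theorem and the usual compactness argument, the $W^{1,2}$ distance from $f$ to the kernel of $\Psi$ is $\lesssim\Psi(f)^{1/2}$.

It remains to see that this kernel is contained in $\mathcal P$. After mollifying and shrinking the cube, we may assume that $f$ is smooth. If $\Psi(f)=0$, then $D(x,y)+D(y,x')=\Phi(x,x,x')=D(x,x')$. Since $D(x,y)=O(|x-y|^2)$, subdividing a segment gives $D=0$. Then (\ref{taylor}) gives $\partial_{ab}f=0$ for $a\neq b$. The trapezoidal rule is exact in each coordinate direction, so $\partial_a^3f=0$ as well.
\fin

The next lemma holds for every $H\in(0,1)$. We put $\bar H=H\wedge(1-H)$.

\begin{lemme}\label{levels}
\begin{itemize}
\item[(i)] For $j\geq0$ and $k\geq2^j$, $\;|X_k^j|^2\lesssim h^{-2}|\mu_k^j|^2\,\E[X_k^*|\F_j]$.
\item[(ii)] For $j\geq0$ and $k\geq2^j$, $\;\|X_k^j\|_2\lesssim\|\nabla f\|_\infty\,h\,2^{-j(1+\bar H)}$.
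\item[(iii)] For $j\geq-1$ and any finite set $T$ of integers $k\geq2^{j+1}$,
$$\E\Big[\max_m\Big|\sum_{k\in T,\,k<m}(X_k^j-X_k^{j+1})\Big|^2\,\Big|\,\F_{j+1}\Big]\lesssim2^j\sum_{k\in T}\E\big[|X_k^j|^2\,\big|\,\F_{j+1}\big].$$
\item[(iv)] For $i\geq0$ and $N'\geq1$,
$$\Big\|\max_{m\leq N'}\Big|\sum_{2^i\leq k<m}X_k^i\Big|\Big\|_2\lesssim\frac{\|\nabla f\|_\infty h\sqrt{N'}}{2^{i(1/2+\bar H)}},\qquad
\Big\|\max_{m\leq N'}\Big|\sum_{k<m}X_k\Big|\Big\|_2\lesssim\|\nabla f\|_\infty h\sqrt{N'}.$$
\end{itemize}
\end{lemme}
{\bf Proof of Lemma \ref{levels}}. {\sl (i)} Let $m$ and $z\sim N(\mu,s^2\mathrm{Id})$ be independent, and let $\phi$ satisfy $\sum_\eta\phi(m,\eta z)=0$. Denote by $\pi_\eta$ the density of $\eta z$ and by $\pi$ that of $z$. Then
$$\E\phi(m,z)=2^{-d}\sum_\eta\E\int\phi(m,y)(\pi-\pi_\eta)(y)dy.$$
We have $\int(\sqrt\pi-\sqrt{\pi_\eta})^2=2(1-e^{-|\mu-\eta\mu|^2/(8s^2)})\leq|\mu|^2/s^2$. So the Cauchy--Schwarz inequality gives
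\begin{equation}\label{hell}
|\E\phi(m,z)|^2\lesssim s^{-2}|\mu|^2\sum_\eta\E\phi(m,\eta z)^2 .
\end{equation}
By (\ref{sym}) and (P4), this applies to $D$ conditionally on $\F_j$.

{\sl (ii)} Assume $\|\nabla f\|_\infty=1$, and write $\mu=\mu_k^j$. Integrating out $m_k$, we get $X_k^j=\E[D_\varphi[\bar m,z_k]\,|\,\F_j]$, where $\bar m=\E[m_k|\F_j]$ and $\varphi=f*\gamma_{\tau_j}$. Note that $\|\nabla^l\varphi\|_\infty\lesssim\tau_j^{1-l}$. The quadratic term in (\ref{taylor}) contributes $\lesssim|\mu|^2/\tau_j$. The remainder still satisfies (\ref{sym}), so by (\ref{hell}) it contributes $\lesssim h^{-1}|\mu|(h+|\mu|)^3/\tau_j^2$. By (P4), $\|X_k^j\|_2\lesssim h(2^{-j(2-H)}+2^{-j(1+H)})$.

{\sl (iii)} Given $\F_{j+1}$, the variable $X_k^j-X_k^{j+1}$ is centered and depends only on the noise at times $u\in(t_k-2^{j+1}/n,t_{k+1})$. These variables are therefore independent when $k$ ranges over a residue class modulo $2^{j+1}+1$. Apply Doob's inequality in each class, and then the Cauchy--Schwarz inequality.

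{\sl (iv)} We have
\begin{equation}\label{tele}
\sum_{2^i\leq k<m}X_k^i=\sum_{j\geq i}\Big\{\sum_{2^{j+1}\leq k<m}(X_k^j-X_k^{j+1})+\sum_{2^j\leq k<2^{j+1}\wedge m}X_k^j\Big\}.
\end{equation}
Only the levels with $2^j\leq N'$ contribute. By (ii) and (iii), the maximum of the $j$th term has norm $\lesssim\|\nabla f\|_\infty h\sqrt{N'}\,2^{-j(1/2+\bar H)}$. This gives the first bound. The second one follows from the case $i=0$, from (iii) with $j=-1$, and from $\|X_k\|_2\lesssim\|\nabla f\|_\infty h$.
\fin

{\sl In the rest of this section, $H<1/2$.} The following law of large numbers will replace the local time.

\begin{lemme}\label{lln}
\begin{itemize}
\item[(i)] Let $0\leq\xi_k=O(h^2\ell^{C_0})$ for $L\leq k<N$. Assume that, given $\G$, $\xi_k$ and $\xi_l$ are independent whenever $|k-l|>3L$. Then $\sum\xi_k\simeq\sum\E[\xi_k|\G]$.
\item[(ii)] Let $0\leq\varphi=O(h^2\ell^{C_0})$ be a Borel function, possibly depending on $n$. Then
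$$n\int_0^t\varphi(B_s)ds\simeq\sum_{L\leq k<N}(\varphi*\gamma_r)(M_{t_k}),\qquad n\int_0^t\varphi^\sharp(B_s)ds\preceq n\int_0^t\varphi(B_s)ds.$$
In particular, $A_n\simeq G_n$.
\end{itemize}
\end{lemme}
{\bf Proof of Lemma \ref{lln}}. We have $\Var(\sum\xi_k|\G)\leq O(Lh^2\ell^{C_0})\sum\E[\xi_k|\G]$, and (i) follows from Chebyshev's inequality. For (ii), the times outside $[L/n,N/n]$ contribute $o(1)$. Apply (i) to $\xi_k=n\int_{t_k}^{t_{k+1}}\varphi(B_s)ds$, and use (\ref{harnack}) on $\Omega_n$. Finally, (\ref{harnack}) also gives $\varphi^\sharp*\gamma_r\lesssim\varphi*\gamma_r+\negl$.
\fin

Lemma \ref{det} (i)--(ii) gives $h^4|\partial_{ab}(f*\gamma_h)|^2\lesssim g+g^\sharp$ for $a\neq b$. Hence
\begin{equation}\label{mixed}
nh^4\int_0^t\big|\partial_{ab}(f*\gamma_h)(B_s)\big|^2ds\preceq A_n .
\end{equation}
Some of our results need the following assumption, which will be removed in Section 4:
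$$({\bf H})\qquad H\geq1/4\quad\mbox{or}\quad\sup_n\E G_n<\infty .$$

\begin{lemme}\label{upper}
On $\Omega_n$, for $-1\leq i\leq J$ and $T\subset[L,N)$,
\begin{equation}\label{up1}
\E\Big[\max_m\Big|\sum_{k\in T,\,k<m}(X_k^i-X_k^J)\Big|^2\,\Big|\,\G\Big]\lesssim\big(2^{i(2H-1)}+L^{2H-1}\ell^2\big)\sum_{k\in T}e_k+\negl,
\end{equation}
and $|X_k^J|^2\lesssim L^{2H-2}\ell^2e_k+\negl$ for $L\leq k<N$. Under $({\bf H})$, we also have
\begin{equation}\label{up2}
\max_{m\leq N}\Big|\sum_{k<m}X_k-\sum_{L\leq k<m}(X_k-X_k^J)\Big|\longrightarrow0\quad\mbox{in }L^2 .
\end{equation}
\end{lemme}
{\bf Proof of Lemma \ref{upper}}. Let $L\leq k<N$ and work on $\Omega_n$. Given $\G$, the mean of $m_k$ is within $h$ of $M_{t_k}$, and $|\tau_J^2-r^2|\leq h^2$. Lemma \ref{det} (iii) and the kernel comparison preceding (\ref{harnack}) give
$$\E\big[D[m_k,z]^2\,\big|\,\G\big]\lesssim(1+|z|/h)^Ce_k+\negl\qquad\mbox{for }|z|\leq h\ell .$$
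Let $0\leq j\leq J$. Given $\G$, the Gaussian pair $(z_k,\mu_k^j)$ is independent of $m_k$. Both of its components have mean $\mu_k^J$, with $|\mu_k^J|\leq hL^{H-1}\ell$. Their standard deviations are $\lesssim h$ and $\lesssim2^{j(H-1)}h$ respectively. The event $|z_k|>h\ell$ contributes $\negl$. Thus $\E[X_k^*|\G]\lesssim e_k+\negl$ and, by Lemma \ref{levels} (i),
$$\E\big[|X_k^j|^2\,\big|\,\G\big]\lesssim\big(2^{j(2H-2)}+L^{2H-2}\ell^2\big)e_k+\negl .$$
This also holds for $j=-1$. The case $j=J$ is the bound on $X_k^J$. Lemma \ref{levels} (iii) and Minkowski's inequality over $i\leq j<J$ give (\ref{up1}), since $H<1/2$.

We turn to (\ref{up2}). By Lemma \ref{levels} (iv), the indices $k<L$ contribute $O(h\sqrt L)=o(1)$. It remains to bound $\sum_{L\leq k<m}X_k^J$. If $H\geq1/4$, the same lemma gives $O(n^{1/2-H}L^{-1/2-H})=O(n^{-1/20})$.

Otherwise, we use (\ref{tele}) with $i=J$. By Lemma \ref{levels} (ii), the second inner sums contribute $O(h)$ in total. For $j\geq J$, we truncate $|\mu_k^j|$ at $2^{j(H-1)}h\ell$ in Lemma \ref{levels} (i), and obtain
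$$\|X_k^j\|_2^2\lesssim2^{j(2H-2)}\ell^2\,\E e_k+\negl.$$
By Lemma \ref{levels} (iii), the first inner sums contribute $\lesssim L^{H-1/2}\ell\,(\E G_n)^{1/2}+o(1)=o(1)$.
\fin

For lower bounds we use the finest scale. Let $x_k=\E[B_{t_k}|\F_0]$. By (P1), given $\F_0$, the vectors $B_{t_k}$, $k\geq1$, are {\sl independent}, with laws $N(x_k,\kappa h^2\mathrm{Id})$. Set
$$\HH=\F_0\vee\sigma\{B_{t_k}:\ k\mbox{ even or }k\geq N\},\qquad \Phi_k=X_{k-1}+X_k\quad(k\mbox{ odd},\ k<N).$$
Given $\HH$, the $\Phi_k$ are independent, and $S_n(t)-\sum\Phi_k$ is $\HH$-measurable.

We also cut $[L,N)$ into consecutive {\sl blocks} $\Lambda$ of $q$ integers, discarding the last incomplete one. We set $Y_\Lambda=\sum_{k\in\Lambda}X_k$.

\begin{lemme}\label{lower}
We have $A_n\preceq\sum_{k}\Var(\Phi_k|\HH)$, $\;\sum_\Lambda Y_\Lambda^2\simeq V_n$, and $A_n\preceq V_n\preceq A_n$.
\end{lemme}
{\bf Proof of Lemma \ref{lower}}. For odd $k\in(L,N)$, put $Q_k=Q(x_k,h)$ and
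$$\xi_k=\mathbf 1_{\{B_{t_{k-1}},B_{t_{k+1}}\in Q_k\}}\,h^{-2d}\int_{Q_k^2}\big|\Phi(B_{t_{k-1}},y,B_{t_{k+1}})-\Phi(B_{t_{k-1}},y',B_{t_{k+1}})\big|^2dy\,dy'.$$
Then $\xi_k=O(h^2)$ and $\Var(\Phi_k|\HH)\geq c\,\xi_k$. By Lemma \ref{det} (iv), for any $C_1$ there is $c>0$ such that
$$\E[\xi_k|\F_0]\geq c\,g(x_k)\,\mathbf 1_{\{|x_{k-1}-x_k|\vee|x_{k+1}-x_k|\leq C_1h\}} .$$

Given $\G$, we have $x_k\sim N(M_{t_k},(r^2-\kappa h^2)\mathrm{Id})$. The coordinates of $x_{k\pm1}-x_k$ have variance at most $h^2$ and, by stationarity, covariance $O(h^2)$ with those of $x_k$. Condition also on $x_k$, with $|x_k-M_{t_k}|\leq r\ell$. On $\Omega_n$, the means of these increments are then $O(hL^{H-1}\ell+h^2\ell/r)=o(h)$. So the indicator has conditional probability at least $1/2$, for a suitable $C_1$ depending only on $d$. With (\ref{harnack}), we get
\begin{equation}\label{low1}
\E[\xi_k|\G]\geq c\,e_k-\negl\quad\mbox{on }\Omega_n .
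\end{equation}
By (\ref{harnack}), on $\Omega_n$ we have $e_l=(1+o(1))e_k+\negl$ for $|k-l|\leq q$. The first claim now follows from Lemma \ref{lln}.

Let $k$ be the first index of a block $\Lambda$. We compare the conditional law, given $\G$, of
$$\big(r^{-1}(B_{t_k}-M_{t_k}),\ h^{-1}(B_{t_{k+1}}-B_{t_k}),\ldots,h^{-1}(B_{t_{k+q}}-B_{t_k})\big)$$
with the law of $(\mathcal N,h^{-1}B_{t_1},\ldots,h^{-1}B_{t_q})$, where $\mathcal N\sim N(0,\mathrm{Id})$ is independent of $B$. Both laws are Gaussian, of dimension $O(\ell)$. The covariance of the second one is at least $c\,\mathrm{Id}$, by the independence at the finest scale. On $\Omega_n$, the means differ by $O(qL^{H-1}\ell)$ entrywise. By (P1) and (P2), the covariances differ by $O(q^2L^{2H-2}+qh/r)$ entrywise.

So the ratio of the densities is $1+O(n^{-c})$ on the ball of radius $\ell^3$. The complement of this ball has probability $\negl$ under both laws. Therefore, on $\Omega_n$,
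$$\E[Y_\Lambda^2|\G]=(1+o(1))\frac qn\,(v_n*\gamma_r)(M_{t_k})+\negl .$$
Truncating $Y_\Lambda^2$ at $h^2\ell^6$ has an effect $\negl$, and $v_n/n=O(qh^2)$. Lemma \ref{lln} and (\ref{harnack}) thus give $\sum Y_\Lambda^2\simeq\sum\E[Y_\Lambda^2|\G]\simeq V_n$.

Finally, work on $\Omega_n$. Lemma \ref{upper} gives $\E[Y_\Lambda^2|\G]\lesssim\sum_{k\in\Lambda}e_k+\negl$. Since $L$ and $q$ are even, $Y_\Lambda$ is the sum of the $\Phi_k$ over the odd $k\in\Lambda$. So (\ref{low1}) gives
$$\E[Y_\Lambda^2|\G]\geq\E[\Var(Y_\Lambda|\HH)|\G]\geq c\sum_{k\in\Lambda}e_k-\negl.$$
As $G_n\simeq A_n$, the last claim follows.
\fin

\begin{prop}\label{twosided}
Let $\delta,K>0$, and let $Z$ be $\sigma\{\mathcal W\}$-measurable. Then
\begin{equation}\label{LOW}
\limsup_n\PP\big(|S_n(t)-Z|\leq\delta,\ A_n\geq K\big)\leq C\delta/\sqrt K .
\end{equation}
Under $({\bf H})$, we also have
\begin{equation}\label{UP}
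\limsup_n\PP\Big(\sup_{s\leq t}|S_n(s)|>\delta,\ A_n\leq K\Big)\leq CK/\delta^2 .
\end{equation}
\end{prop}
{\bf Proof of Proposition \ref{twosided}}. By (P3), there are $\F_0$-measurable variables $Z_n$ tending to $Z$ in probability. Let $U=\sum\Var(\Phi_k|\HH)$ and $\bar\Phi_k=\Phi_k-\E[\Phi_k|\HH]$. The variables $\bar\Phi_k/h$ are uniformly subgaussian, so $\sum\E[|\bar\Phi_k|^3|\HH]\leq h\ell\,U+o_P(1)$. On $\{U\geq cK\}$, the Berry--Esseen inequality for independent summands gives
$$\PP\big(|S_n(t)-Z_n|\leq2\delta\,\big|\,\HH\big)\leq C\delta/\sqrt K+o_P(1).$$
By Lemma \ref{lower}, $\PP(A_n\geq K,\ U<cK)\to0$ for a suitable $c$. This proves (\ref{LOW}).

For (\ref{UP}), use (\ref{up2}) and $A_n\simeq G_n$. Then apply (\ref{up1}), with $i=-1$, on the $\G$-measurable event $\Omega_n\cap\{G_n\leq2K\}$.
\fin

\begin{prop}\label{clt}
Assume $({\bf H})$, and let $E\in\sigma\{B\}$ be an event on which $A_n$ is tight. For every $\lambda\in\R$ and every bounded $\sigma\{B\}$-measurable $Z$ vanishing outside $E$,
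\begin{equation}\label{cf}
\E\big[Z\big(e^{\mathrm i\lambda S_n(t)}-e^{-\lambda^2V_n(t)/2}\big)\big]\longrightarrow0 .
\end{equation}
Suppose moreover that, on $E$, $V_n(s)\to V(s)$ in probability for every $s\leq t$, with $V$ continuous. Then $S_n\to W\circ V$ stably in $\mathscr D[0,t]$ on $E$, where $W$ is a Brownian motion independent of $B$.
\end{prop}
{\bf Proof of Proposition \ref{clt}}. Choose $i$ with $\sqrt q\leq2^i<2\sqrt q$. Let $\Lambda'$ be the block $\Lambda$ without its last $2^i$ indices, and set
$$Y'_\Lambda=\sum_{k\in\Lambda'}(X_k-X_k^i),\qquad S'_n(s)=\sum_{\Lambda\subset[L,\lfloor ns\rfloor)}Y'_\Lambda,\qquad V'_n(s)=\sum_{\Lambda\subset[L,\lfloor ns\rfloor)}\E[Y_\Lambda'^2|\F_i].$$
Given $\F_i$, the $Y'_\Lambda$ are centered and independent, by (P1). We have
$$Y_\Lambda-Y_\Lambda'=\sum_{k\in\Lambda'}(X_k^i-X_k^J)+\sum_{k\in\Lambda\setminus\Lambda'}(X_k-X_k^J)+\sum_{k\in\Lambda}X_k^J .$$
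On $\Omega_n$, (\ref{harnack}) gives $\sum_\Lambda\sum_{k\in\Lambda\setminus\Lambda'}e_k\lesssim q^{-1/2}G_n+o(1)$. Moreover $G_n$ is tight on $E$, and $q\max_k|X_k|\to0$ in probability. Applying Lemma \ref{upper} to the union of the blocks, and then to each block, we obtain that, on $E$, $V'_n(t)$ is tight and
$$\sup_{s\leq t}|S_n(s)-S'_n(s)|=o_P(1),\qquad\sum_\Lambda(Y_\Lambda-Y'_\Lambda)^2=o_P(1).$$

Next, $\sum_\Lambda\E[Y_\Lambda'^2;\,|Y'_\Lambda|>h\ell^3]=\negl$. This is Lindeberg's condition. By Chebyshev's inequality given $\F_i$, it also shows that $\sum Y_\Lambda'^2-V'_n(t)=o_P(1)$ on $E$. With Lemma \ref{lower}, we get $V_n'(t)-V_n(t)=o_P(1)$ on $E$, and likewise at any time $s\leq t$. The Lindeberg--Feller theorem, applied given $\F_i$ along almost surely convergent subsequences, yields
$$\E\big[e^{\mathrm i\lambda S'_n(t)}\,\big|\,\F_i\big]-e^{-\lambda^2V_n(t)/2}=o_P(1)\quad\mbox{on }E.$$
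Since $2^i/n\to0$, we have $\E[Z|\F_i]\to Z$ in $L^1$, and (\ref{cf}) follows. The last claim is obtained in the same way from the invariance principle for arrays of independent variables.
\fin

The last two results concern $H=1/4$, for which $nh^4=1$. The first one produces the mixed derivatives. For $a\neq b$, we write $F_\e=F^{ab}_\e=\partial_{ab}(f*\gamma_\e)$, so that $|F_\e|\lesssim\|\nabla f\|_\infty/\e$. We also set
$$\M^R_s=F_{\tau(s,R)}(M^R_s)=O\big((s\wedge R)^{-1/4}\big).$$

\begin{prop}\label{theta}
Let $H=1/4$, and let $E\in\sigma\{B\}$ be an event on which $A_n$ is tight. On $E$, both $\M^R$ (as $R\to0$) and $F_h(B_\cdot)$ (as $n\to\infty$) converge in $L^2(0,t)$, in probability, to the same process $\Theta=\Theta^{ab}$.
\end{prop}
{\bf Proof of Proposition \ref{theta}}. Let $R(n)=\kappa^{-2}/n$, so that $\M_s^{R(n)}=F_h(M_s^{R(n)})$ for $s\geq R(n)$. For any deterministic step function $\varphi$, we claim that
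\begin{equation}\label{link}
\|\M^{R(n)}-\varphi\|^2\simeq\|F_h(B_\cdot)-\varphi\|^2 .
\end{equation}
Indeed, the times outside $[L/n,N/n]$ contribute $o(1)$ to both sides. The remaining integrals over $[t_k,t_{k+1}]$ are $O(n^{-1}h^{-2})=O(h^2)$, so Lemma \ref{lln} (i) applies to them. Given $\G$, the vectors $M_s^{R(n)}$ and $B_s$ have the same mean, and variances $r^2-h^2$ and $r^2$. So (\ref{harnack}) gives (\ref{link}).

Put $R_m=R(2^m)$ and $U_m=\|\M^{R_m}\|^2$. By (\ref{mixed}) and (\ref{link}), $U_m$ is tight on $E$. By the semigroup property of $\gamma$, $(\M^R)$ is an $L^2(0,t)$-valued martingale for the filtration $(\G_R)$, as $R$ decreases. Let
$$d_m=\E\big[\|\M^{R_m}-\M^{R_{m-1}}\|^2\,\big|\,\G_{R_{m-1}}\big]=\E[U_m|\G_{R_{m-1}}]-U_{m-1}.$$
Cut $[0,t]$ into intervals of length $R_{m-1}$. Each of them contributes $O(2^{-m/2})$ to $U_m$. Given $\G_{R_{m-1}}$, the contributions of nonadjacent intervals are independent. Hence
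$$\Var(U_m|\G_{R_{m-1}})\leq O(2^{-m/2})\,(U_{m-1}+d_m).$$
By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely for large $m$,
$$1+U_m=(1+U_{m-1}+d_m)\big(1+O(2^{-m/8})\big).$$
It follows that
$$\log(1+U_m)-\sum_{l\leq m}\log\Big(1+\frac{d_l}{1+U_{l-1}}\Big)$$
converges almost surely. So either $U_m\to\infty$, or $U_m$ is bounded and $\sum d_m<\infty$. On $E$, tightness excludes the first possibility.

Now stop the martingale just before the predictable sum $\sum d_m$ exceeds a given level. The stopped martingale is bounded in $L^2$, so it converges. Letting the level tend to infinity, we get $\M^R\to\Theta$ on $E$. By (\ref{link}), $\|F_h(B_\cdot)-\varphi\|\to\|\Theta-\varphi\|$ on $E$ for every step function $\varphi$. A countable family of step functions is dense in $L^2(0,t)$, so $F_h(B_\cdot)\to\Theta$ on $E$.
\fin

\begin{prop}\label{excess}
In the setting of Proposition \ref{theta}, put $V=\sigma^2\sum_{a<b}\|\Theta^{ab}\|^2$. On $E$, we have
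$$\tA_n\preceq V_n-V\preceq\tA_n .$$
\end{prop}
{\bf Proof of Proposition \ref{excess}}. We indicate the dependence on $f$, and we denote by $V_n(f,\varphi)$ the bilinear form associated with $V_n(f)$. Let
$$Y_f(x)=\sum_{k<q}D_f(x+B_{t_k},x+B_{t_{k+1}}),\qquad\Xi^{ab}=\sum_{k<q}z_k^{(a)}z_k^{(b)},\qquad w^{ab}_f(x)=\frac nq\E[Y_f(x)\Xi^{ab}].$$
The $\Xi^{ab}$, $a<b$, are orthogonal. The covariance of the increments of $B$ gives $\sigma_n^2:=\frac nq\E[(\Xi^{ab})^2]\to\sigma^2$. For smooth $\varphi$, a Taylor expansion at $x$ shows that
\begin{equation}\label{expand}
Y_\varphi(x)=\sum_{a<b}\partial_{ab}\varphi(x)\,\Xi^{ab}+\mathcal C+\mathcal R,\qquad|\mathcal R|\lesssim q\|\nabla^4\varphi\|_\infty\max_{k\leq q}|B_{t_k}|^4 .
\end{equation}
Here $\mathcal C$ is a cubic form in $(B_{t_k})_{k\leq q}$, with coefficients linear in $\nabla^3\varphi(x)$. By parity, $\mathcal C$ is orthogonal to $\Xi^{ab}$. We apply this to $\varphi=f*\gamma_r$, whose fourth derivatives are $O(r^{-3})$. Since $h^2r^{-3}=O(n^{-1/20})$, we obtain
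$$w_f^{ab}*\gamma_r=w^{ab}_{f*\gamma_r}=\sigma_n^2F^{ab}_r+O(h^2r^{-3}\ell^C)=\sigma_n^2F_r^{ab}+o(1).$$
In other words, $\E[w^{ab}_f(B_s)|\G]=\sigma_n^2\M_s^{L/n}+o(1)$ for $s\geq L/n$.

We have $w_f^{ab}=O(\ell/h)$. So the integral of $w^{ab}_f(B_s)$ over $[0,L/n]$ is $o(1)$. Its integral over any interval $I\subset[0,t]$ has conditional variance $O(Ln^{-1}h^{-2}\ell^2)=o(1)$ given $\G$. By Proposition \ref{theta},
$$\int_Iw_f^{ab}(B_s)ds\longrightarrow\sigma^2\int_I\Theta^{ab}_sds\quad\mbox{in probability, on }E.$$
Moreover $(w^{ab}_f)^2\leq\sigma_n^2v_n$, so $\|w_f^{ab}(B_\cdot)\|$ is tight on $E$. The convergence therefore extends to integrals against continuous random weights.

Now fix $\e=m^{-1/4}$, with $m$ an integer, and take $\varphi=f*\gamma_\e$. The terms $\mathcal C+\mathcal R$ in (\ref{expand}) are $O(h^3\ell^C)$ in $L^2$, so they are negligible in $V_n(\varphi)$ and $V_n(f,\varphi)$. On $E$, we get
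$$V_n(\varphi)\to\sigma^2\sum_{a<b}\|F^{ab}_\e(B_\cdot)\|^2,\qquad V_n(f,\varphi)\to\sigma^2\sum_{a<b}\int_0^t\Theta^{ab}_sF^{ab}_\e(B_s)ds .$$
Put $\delta_\e=\sum_{a<b}\|\Theta^{ab}-F_\e^{ab}(B_\cdot)\|^2$. Expanding $V_n(f-\varphi)$, we find
\begin{equation}\label{pyth}
V_n(f)-V=V_n(f-\varphi)-\sigma^2\delta_\e+o_P(1).
\end{equation}
By Lemma \ref{lower}, $V_n(f-\varphi)$ is comparable to $A_n(f-\varphi)$. Since $\varphi$ is smooth, $\tA_n(\varphi)=o(1)$. Lemma \ref{det} (i)--(ii), Lemma \ref{lln} (ii) and Proposition \ref{theta} then give, on $E$,
$$\tA_n(f)\preceq A_n(f-\varphi)\preceq\tA_n(f)+\delta_\e .$$
The constants do not depend on $\e$, and $\delta_\e\to0$ in probability as $m\to\infty$. So (\ref{pyth}) yields the result.
\fin

\section{Proof of Theorem \ref{main}}

Now $f$ is an arbitrary $\mathscr C^1$ function. For $\rho>0$, let $E_\rho$ be the event that $B$ stays in $Q(0,\rho)$ during $[0,t]$. Let $f^\rho$ be a $\mathscr C^1$ function with bounded gradient, equal to $f$ on $Q(0,\rho+2)$. On $E_\rho$, the quantities $I_n$, $S_n$, $A_n$, $\tA_n$ and $V_n$ are the same for $f$ and $f^\rho$.

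We have $\PP(E_\rho)\to1$, and the constants of Section 3 do not depend on the function. Hence, for $H<1/2$, both (\ref{LOW}) and $A_n\preceq V_n\preceq A_n$ hold for $f$. Taking $Z=0$ in (\ref{LOW}), then $\delta$ large and $K$ much larger, we obtain
\begin{equation}\label{tight}
I_n(t)\mbox{ tight}\ \Longrightarrow\ A_n\mbox{ tight}\ \Longleftrightarrow\ V_n\mbox{ tight}.
\end{equation}

\medskip\noindent
{\bf Proof of the fourth point} (case $H<1/4$). We only assume that $A_n$ is tight. Fix $a\neq b$, and let $F_h=\partial_{ab}(f^\rho*\gamma_h)$. Let $s=t/2$, $s'\in(s,t]$ and $K_n=\int_s^{s'}F_h(B_u)du$. Since $nh^4\to\infty$, (\ref{mixed}) shows that $K_n\to0$ in probability on $E_\rho$.

The sequence $K_n$ is also bounded in $L^2$. To see this, put $R_m=2^{-m}s$ for $m\geq0$. For $u\geq s$, we have $\E[F_h(B_u)|\G_{R_m}]=O(R_m^{-H})$, uniformly in $n$. Given $\G_{R_{m-1}}$, the $m$th increment of the martingale $\E[K_n|\G_{R_m}]$ is a sum of $O(1/R_m)$ centered, $1$-dependent terms of size $O(R_m^{1-H})$. Its second moment is thus $O(R_m^{1-2H})$, which is summable. Consequently, $\E[ZK_n]\to0$ for every bounded $Z$ vanishing outside $E_\rho$.

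Write $B_u=B'_u+\zeta(u)B_s$, with $B'$ independent of $B_s$. The function $\zeta$ is continuous, $\zeta(s)=1$ and $B'_s=0$. Let $\zeta^*=\sup_{[0,t]}|\zeta|$, and let $E'$ be the event that $B'$ stays in $Q(0,\rho/2)$ during $[0,t]$. It has positive probability for large $\rho$. We take $Z=\mathbf 1_{E'}\phi(B_s)$, with $\phi$ smooth and supported in $Q(0,\rho/(2\zeta^*))$. We integrate by parts in the variable $B_s$ and let $n\to\infty$. For $s'$ close to $s$, this gives
$$\int_s^{s'}\zeta(u)^{-2}\,\E\Big[\mathbf 1_{E'}\int\partial_{ab}(\phi\gamma_{s^H})(x)\,f(B'_u+\zeta(u)x)\,dx\Big]du=0 .$$
Dividing by $s'-s$ and letting $s'\downarrow s$, we get $\int\partial_{ab}(\phi\gamma_{s^H})f=0$. As $\rho$ and $\phi$ are arbitrary, $\partial_{ab}f=0$ in the sense of distributions for all $a\neq b$. Hence $f(x)=\sum u_a(x_a)$.

\medskip\noindent
{\bf Removal of assumption $({\bf H})$}. Suppose that $H<1/4$ and that $A_n$ is tight. By what precedes, $A_n$ is the sum of the analogous functionals for $u_a$ and $B^{(a)}$. In dimension one, $\omega=\tom$, and $n^{1-2H}=h^{-2\alpha}$. By (F1) and (F2), each $u_a'$ satisfies $\Gamma_2(r)=O(r^\alpha)$, where $\alpha>1$.

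If $\alpha>2$, then $f\in\mathcal P$. In this case $S_n=A_n=V_n=0$ and there is nothing to prove.

If $\alpha\leq2$, we choose $f^\rho(x)=\sum(\chi_\rho u_a)(x_a)$, with $\chi_\rho$ a smooth cutoff function. By the discrete Leibniz rule and $\Gamma_1(r)=O(r)$, the functions $(\chi_\rho u_a)'$ still satisfy $\Gamma_2(r)=O(r^\alpha)$, and they have compact support. The density of $B^{(a)}_{t_k}$ is at most $t_k^{-H}$, so for $f^\rho$ we have
$$\E G_n=O\Big(h^{2+2\alpha}\sum_{1\leq k<N}t_k^{-H}\Big)=O(1).$$
Thus, whenever $H<1/2$ and $A_n$ is tight, we may assume that every $f^\rho$ satisfies $({\bf H})$. Letting $\rho\to\infty$, we see that (\ref{UP}) then holds for $f$, and that Proposition \ref{clt} holds for $f$ with $E$ the whole space.

\medskip\noindent
{\bf Proof of the second point}. If $A_n$ is tight, then $S_n(t)$ and $I_n(t)$ are tight by (\ref{UP}). Together with (\ref{tight}), this proves the first claim.

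Since $f(B_{\lfloor nt\rfloor/n})\to f(B_t)$ almost surely, $I_n(t)$ converges stably if and only if $S_n(t)$ does. If either $S_n(t)$ or $V_n(t)$ converges stably, then both are tight and (\ref{cf}) holds. For tight sequences, the stable convergence of $S_n(t)$ amounts to the convergence of $\E[Ze^{\mathrm i\lambda S_n(t)}]$ for all $Z$ and $\lambda$. That of $V_n(t)$ amounts to the convergence of $\E[Ze^{-\lambda^2V_n(t)/2}]$. By (\ref{cf}), these two properties are equivalent, and the limit of $S_n(t)$ is $\sqrt V\mathcal N$.

\medskip\noindent
{\bf Proof of the third point} (case $H=1/4$). By (\ref{tight}), $A_n$ is tight. On $Q(0,\rho)$, we have $\partial_{ab}f_n=\partial_{ab}(f^\rho*\gamma_h)+\negl$. So Proposition \ref{theta}, applied on each $E_\rho$, gives the existence of $\Theta^{ab}$. If $\partial_{ab}f$ is locally integrable, then $\partial_{ab}f_n\to\partial_{ab}f$ almost everywhere. Since $B_s$ has a density, this identifies $\Theta^{ab}$.

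Given $B$, the last term of (\ref{inlaw}) is centered Gaussian with variance $V=\sigma^2\sum_{a<b}\|\Theta^{ab}\|^2$. By (\ref{cf}), formula (\ref{inlaw}) holds if and only if $V_n(t)\to V$ stably. As $V$ is $\sigma\{B\}$-measurable, this means that $V_n(t)\to V$ in probability. By Proposition \ref{excess}, this is equivalent to $\tA_n(t)\to0$ in probability.

In that case $\tA_n(s)\to0$ for every $s\leq t$. So $V_n(s)\to\sigma^2\sum_{a<b}\int_0^s(\Theta_u^{ab})^2du$, and Proposition \ref{clt} gives the convergence in $\mathscr D[0,t]$.

\medskip\noindent
{\bf Proof of the first point}. Suppose first that $H<1/2$. If $I_n(t)$ converges in probability, then $S_n(t)$ converges in probability to some $Z$. Letting $\delta\to0$ in (\ref{LOW}) gives $A_n\to0$ in probability. Conversely, if $A_n\to0$ in probability, then letting $K\to0$ in (\ref{UP}) gives $\sup_{s\leq t}|S_n(s)|\to0$ in probability.

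Suppose now that $H\geq1/2$. Then $A_n\to0$, because $\nabla f$ is continuous. By localization, we may assume that $f$ has compact support. Lemma \ref{levels} (iv) gives
$$\Big\|\sup_{s\leq t}|S_n(s)|\Big\|_2\lesssim\|\nabla f\|_\infty\sqrt t\;n^{1/2-H},$$
which settles the case $H>1/2$. For $H=1/2$, this bound and the linearity in $f$ reduce the problem to $f\in\mathscr C_c^\infty$. By (\ref{taylor}), $S_n$ is then the martingale $\sum_k\sum_{a<b}\partial_{ab}f(B_{t_k})z_k^{(a)}z_k^{(b)}$, of variance $O(1/n)$, plus a remainder bounded by $O(1)\sum_k|z_k|^3$. Both tend to $0$ uniformly on $[0,t]$, in probability.
\fin

\noindent
{\bf Proof of Corollary \ref{coro}}. If $dH<1$, then by (F1) the sequence $A_n$ is tight (resp.\ tends to $0$ in probability) if and only if $\|\omega(\cdot,h)\|_{L^2(K)}$ is $O(h^\alpha)$ (resp.\ $o(h^\alpha)$) for every compact $K$. The same holds for $\tA_n$ and $\tom$. The restriction to the values $h=n^{-H}$ is harmless, since $\omega(x,r')\lesssim\omega(x,r)$ for $r/2\leq r'\leq r$, and likewise for $\tom$.

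For $H>1/4$, we have $\alpha<1$, and $\omega$ lies between $\tom$ and the local distance from $\nabla f$ to constants. The first point thus follows from (F2).

For $H=1/4$, we have $\alpha=1$. By Lemma \ref{det} (i), $A_n$ is tight if and only if $\Gamma_2(r)=O(r)$ and the $\beta_{ab}$, $a\neq b$, are bounded in $L^2_{\rm loc}$ as $h\to0$. The latter condition means that $\partial_{ab}f\in L^2_{\rm loc}$. Moreover, $\tA_n\to0$ if and only if $\Gamma_2(r)=o(r)$. This gives the second point.

For $H<1/4$, the fourth point of Theorem \ref{main} reduces the problem to $f=\sum u_a(x_a)$. It remains to apply (F1) and (F2) to each $u_a$, in dimension one.
\fin

\end{document}
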